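\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lo}{\mathrm{lo}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Consistent Estimation and Exact Calibration in Gaussian Process Interpolation of Deterministic Functions at Random Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
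\maketitle

\begin{abstract}
\noindent
A deterministic response function is often modelled as a Mat\'ern Gaussian process whose magnitude, range and smoothness are all fitted by maximum likelihood. The model is then false, and existing theory compares its error estimates with the true error only in order of magnitude. We prove that, if the function is evaluated at independent uniform points in a bounded subset of $\R^d$, the fitted model is asymptotically right, constants included. The function must have a power-law Fourier tail whose energy does not concentrate at points or on the boundary. It may be anisotropic, inhomogeneous and discontinuous. The joint maximum likelihood estimates then converge to the smoothness and the amplitude of the function, and the ratio of the integrated squared error to the integrated conditional variance tends to one. Under two further assumptions, the credible intervals of Bayesian quadrature have asymptotically exact frequentist coverage.
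\end{abstract}

\section{Introduction}

Gaussian process interpolation returns an approximation to an unknown function together with an estimate of its error. This article asks whether that estimate can be taken at face value when the function is deterministic and all covariance parameters come from the data.

Let $\Omega\subset\R^d$ be a bounded connected open set with Lipschitz boundary, scaled to have unit volume. We observe a fixed function $f$ without noise at $X=\{x_1,\dots,x_n\}\subset\Omega$. We model it as a zero-mean Gaussian process with the Mat\'ern covariance $\sigma^2K_\theta$, where
\[
K_\theta(x,y)=\frac{1}{(2\pi)^d}\int_{\R^d}e^{i\xi\cdot(x-y)}(\kappa^2+|\xi|^2)^{-\nu-d/2}\,d\xi,\qquad\theta=(\nu,\kappa).
\]
Let $(\hat\sigma,\hat\theta)$ maximise the likelihood over $\sigma>0$ and $\theta\in\Theta=[\nu_-,\nu_+]\times[\kappa_-,\kappa_+]\subset(0,\infty)^2$. The conditional mean is written $I_\theta f$ and the conditional variance $\sigma^2\V_\theta$.

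Karvonen (2023) treated quasi-uniform points and a \emph{fixed} magnitude $\sigma$. He proved that the smoothness estimate does not asymptotically undersmooth, and that it is consistent for compactly supported self-similar functions. He left open the case of random points and the reliability of the resulting uncertainty quantification. Estimating $\sigma$ changes the problem, because the terms of the log-likelihood that determine $\nu$ then cancel to leading order. For a periodic model on a one-dimensional grid, Petit (2025) computed the limit of the profile likelihood for certain self-similar functions. He found numerically that it is not optimised by their smoothness.

Results on uncertainty quantification for deterministic functions concern rates (Karvonen et al., 2020; Wang, 2021; Naslidnyk et al., 2025). For the parallel theory in which the response is a random field, see Korte-Stapff et al.\ (2025), Karvonen and Bachoc (2025), and Simas and Wallin (2026). We know of no earlier result on $\R^d$ in which joint estimation is consistent, or the fitted uncertainty exact, for a deterministic function.

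We show that both hold when the $x_i$ are independent and uniform on $\Omega$. Call $f$ \emph{regularly $s$-self-similar} if, for smooth cutoffs $\zeta$,
\[
\int_{|\xi|\ge R}|\widehat{\zeta f}(\xi)|^2\,d\xi\approx\int\zeta^2\,d\cA\int_{|\xi|\ge R}|\xi|^{-2s-d}\,d\xi\qquad\text{as }R\to\infty.
\]
The \emph{roughness measure} $\cA$ must put little mass on small balls and near $\partial\Omega$; see Definition~\ref{def:ss}. The number $s>0$ is the Sobolev smoothness of $f$, and we assume that $s\in[\nu_-,\nu_+]$. For $d\ge2$, a function with a jump across a smooth hypersurface has $s=1/2$, and one with a kink has $s=3/2$. In both cases $\cA$ lives on the hypersurface, so $f$ looks nothing like a Mat\'ern sample path.

\begin{namedtheorem}[Consistent joint estimation --- Theorem~\ref{thm:consistency}]
If $f$ is regularly $s$-self-similar, then $\hat\nu\to s$ and $\hat\sigma^2\to\cA(\Omega)$ in probability, at a polynomial rate.
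\end{namedtheorem}

\begin{namedtheorem}[Exact calibration --- Theorem~\ref{thm:calibration}]
Under the same assumption,
\[
\frac{\int_\Omega(f-I_{\hat\theta}f)^2\,dx}{\int_\Omega\hat\sigma^2\V_{\hat\theta}\,dx}\to1\quad\text{in probability}.
\]
\end{namedtheorem}

\begin{namedtheorem}[Exact coverage --- Theorem~\ref{thm:bq}]
Suppose also that $f$ has compact support in $\Omega$ and satisfies the spherical decay bound~\eqref{eq:spherical}. Then the fitted $(1-\alpha)$-credible interval for $\int_\Omega f\,dx$ contains this integral with probability tending to $1-\alpha$.
\end{namedtheorem}

The mechanism is the following. Averaged over rigid motions, a quadratic statistic of $f$ depends only on the radial average of $|\widehat f|^2$. This identity underlies the transitive theory of Matheron (1971). For our functions the radial average agrees with a Mat\'ern spectrum at high frequencies, and a random design performs the averaging. The difficulty is that the likelihood and the interpolant are non-local and sensitive to clusters of points.

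Section~\ref{sec:general} collects deterministic tools. Section~\ref{sec:estimation} proves the first two theorems and Section~\ref{sec:bq} the third. Section~\ref{sec:discussion} discusses the assumptions.

\section{General Results}\label{sec:general}

\subsection{Gaussian Process Interpolation}

We write $\widehat g(\xi)=\int g(x)e^{-i\xi\cdot x}dx$, $m=\nu+d/2$, and $p_\theta(\xi)=(\kappa^2+|\xi|^2)^{-m}$. The norm of the reproducing kernel Hilbert space and the dual norm on measures are
\[
\|g\|_\theta^2=(2\pi)^{-d}\int\frac{|\widehat g|^2}{p_\theta}\,d\xi,\qquad[\mu]_\theta^2=(2\pi)^{-d}\int|\widehat\mu|^2p_\theta\,d\xi.
\]
For a finite set $Y$, the conditional mean $I_\theta g$ is the interpolant of least norm. The data-fit term is
\begin{equation}\label{eq:Q}
Q_\theta(g;Y)=g(Y)^{\mathsf T}K_\theta(Y)^{-1}g(Y)=\|I_\theta g\|_\theta^2=\max_c\{2c(g)-[c]_\theta^2\},
\end{equation}
where $c$ runs over signed measures on $Y$. Its square root is a seminorm in $g$, and it increases with $Y$ and with $\kappa$. If $w=g$ on $Y$, then
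\begin{equation}\label{eq:pyth}
\|w-I_\theta g\|_\theta^2=\|w\|_\theta^2-Q_\theta(g;Y).
\end{equation}
We omit $Y$ when $Y=X$. The estimate $\hat\theta$ is any minimiser over $\Theta$ of
\[
\mathcal L(\theta)=\log\frac{Q_\theta(f)}{n}+\frac1n\log\det K_\theta(X),
\]
and $\hat\sigma^2=Q_{\hat\theta}(f)/n$. Quadratic forms are extended to complex functions by $q(g_1+ig_2)=q(g_1)+q(g_2)$. We write $e_\xi(x)=e^{i\xi\cdot x}$ and fix an integer $k>\nu_++1+d/2$.

\paragraph{Scales.}
Put $h=n^{-1/d}$, $h_*=h\log^2n$, $t=n^\gamma$, and
\[
\ell_0=ht^{-M},\qquad\ell_1=ht,\qquad\ell_2=ht^2,\qquad\ell=ht^3,\qquad\delta=n^{-\epsilon_1}.
\]
We first choose $\epsilon_1>0$ small, then $M$ large with $sM\ge\nu_++1$, and finally $\gamma>0$ small. The letters $C$, $\epsilon$ and $\eta$ denote positive constants that change from line to line and do not depend on $n$ or $\theta$. The exponent $\epsilon$, and $C$ in $t^C$, do not depend on $\gamma$. Hence $t^Cn^{-\epsilon}\le n^{-\eta}$.

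A quantity is \emph{rapidly small} if it is $O(n^{-p})$ for every $p$. ``With high probability'' means with probability tending to one. A set $Y$ in a domain $D$ is \emph{good} if it has at most $Cn$ points, fill distance at most $h_*$ in $D$, and mutual distances at least $n^{-3}$. By a union bound, $X$ is good with probability $1-O(1/n)$. So is a Poisson process of intensity $n$ on a fixed bounded Lipschitz domain.

Let $\varphi$ be smooth and radially decreasing, equal to one for $|\xi|\le1$ and zero for $|\xi|\ge2$. Let $S_r$ be the Fourier multiplier $\varphi(r\xi)$. We split a function into three parts,
\[
g^\lo=S_{\ell_1}g,\qquad g^\flat=S_{\ell_0}g-S_{\ell_1}g,\qquad g^\sharp=g-S_{\ell_0}g.
\]
The symbol $b$ of the middle part equals one for $2/\ell_1\le|\xi|\le1/\ell_0$. For $\theta=(\nu,\kappa)$, let $\bar\theta=(\nu,1/\ell_2)$ be its \emph{short-range} version. For large $n$,
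\begin{equation}\label{eq:short}
p_{\bar\theta}\le p_\theta\ \text{ everywhere},\qquad p_\theta\le(1+Ct^{-2})p_{\bar\theta}\ \text{ for }|\xi|\ge1/\ell_1.
\end{equation}

\subsection{Some Norm Bounds}

\begin{lemma}\label{lem:bernstein}
Let the points of $Y$ be at least $q$ apart, let $\kappa_-\le\kappa\le1/q$, and let $\nu_-/2\le\nu\le\nu'\le\nu_++1$. For every function $g$ and every measure $c$ on $Y$,
\begin{gather}
Q_{\nu,\kappa}(g;Y)\le Cq^{-2\nu}\|g\|^2_{\ell^2(Y)},\label{eq:bumps}\\
\kappa^{\nu'-\nu}[c]_{\nu',\kappa}\le[c]_{\nu,\kappa}\le(C/q)^{\nu'-\nu}[c]_{\nu',\kappa}.\label{eq:bernstein}
\end{gather}
\end{lemma}

\begin{proof}
Interpolation by disjoint bump functions of radius $q/2$ gives \eqref{eq:bumps}. By duality, $q^{\nu'}|c|\le C[c]_{\nu',\kappa}$, where $|c|$ is the Euclidean norm of the masses of $c$. Convolving $c$ with a bump of radius comparable to $1/R$ shows that $\int_{|\xi|\le R}|\widehat c|^2\le CR^d|c|^2$ for $R\ge1/q$. Summing over dyadic $R$ gives
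\begin{equation}\label{eq:sieve}
\int_{|\xi|\ge1/q}|\widehat c|^2|\xi|^{-2\nu-d}\,d\xi\le Cq^{2\nu}|c|^2.
\end{equation}
This bound also holds at the order $\nu_*=\nu_-/4$. Splitting the frequencies at $1/q$, we obtain $[c]_{\nu_*,\kappa}\le Cq^{\nu_*-\nu'}[c]_{\nu',\kappa}$. H\"older's inequality between the orders $\nu_*$ and $\nu'$ gives the upper bound in \eqref{eq:bernstein}. The lower bound is immediate.
\end{proof}

In particular, on a good set a change of order from $\nu$ to $\nu'$ changes the quadratic form $K_{\nu,\kappa}$ by a factor of at most $n^{C|\nu-\nu'|}$.

\begin{lemma}\label{lem:low}
Let $\theta\in\Theta$, $R\ge1$ and $\beta>0$. The measures on $X$ have a subspace of codimension at most $CR^d/\beta$ on which the frequencies $|\xi|\le R$ contribute at most $\beta[c]_\theta^2$ to $[c]_\theta^2$.
\end{lemma}

\begin{proof}
Relative to $[c]^2_\theta$, the form $|\widehat c(\xi)|^2$ has trace $Q_\theta(e_\xi)$. Multiplying $e_\xi$ by a fixed cutoff shows that $Q_\theta(e_\xi)\le C/p_\theta(\xi)$. The low-frequency form therefore has trace at most $CR^d$. Discard its eigenvectors with eigenvalue above $\beta$.
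\end{proof}

\begin{lemma}\label{lem:sampling}
Let $Y$ be good in a fixed bounded Lipschitz domain $D$, and let $\theta\in\Theta$. Then
\[
\|g_1-g_2\|_{L^2(D)}\le C\big(h_*^m\|g_1\|_\theta+h_*^k\|\nabla^kg_2\|_{L^2}+h_*^{d/2}\|g_1-g_2\|_{\ell^2(Y)}\big).
\]
\end{lemma}

\begin{proof}
If $Y'\subset D$ has fill distance at most $r$ and $r$ is small, then
\[
\|g\|_{L^2(D)}\le C\big(r^k\|\nabla^kg\|_{L^2(D)}+r^{d/2}\|g\|_{\ell^2(Y')}\big)
\]
by Theorem~4.1 of Arcang\'eli et al.\ (2007). Apply this to $g=S_{h_*}g_1-g_2$ and a maximal $h_*$-separated subset $Y'$ of $Y$. For the remainder $g_1-S_{h_*}g_1$, both the $L^2$-norm and $h_*^{d/2}$ times the $\ell^2(Y')$-norm are at most $Ch_*^m\|g_1\|_\theta$. The second of these bounds is the dual of \eqref{eq:sieve}.
\end{proof}

\subsection{Localisation}

Fix a smooth radial function $\chi_*$ supported in the unit ball, with $\int\chi_*^2=1$. Put $\chi_z(x)=\ell^{-d/2}\chi_*((x-z)/\ell)$ and $B_z=B(z,2\ell)$. Then $\int\chi_z(x)^2dz=1$ for every $x$. The next lemma is a version of the IMS localisation formula for Schr\"odinger operators (Cycon et al., 1987). It requires nothing of the design.

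\begin{lemma}\label{lem:ims}
In the norms with parameter $\bar\theta$,
\begin{equation}\label{eq:ims}
\int\|\chi_zg\|^2dz=(1+O(1/t))\|g\|^2,\qquad\int[\chi_z\mu]^2dz=(1+O(1/t))[\mu]^2.
\end{equation}
For any family of measures $\mu_z$,
\begin{equation}\label{eq:glue}
\Big[\int\chi_z\mu_z\,dz\Big]^2\le(1+O(1/t))\int[\mu_z]^2dz.
\end{equation}
Let $u$ be the $\bar\theta$-interpolant of $g$ on a finite set $Y$, and $u_z$ that of $\chi_zg$ on $Y\cap B_z$. Then
\begin{equation}\label{eq:imsQ}
\int\|u_z\|^2dz=(1+O(1/t))\|u\|^2,\qquad\int\|\chi_zu-u_z\|^2dz\le\frac Ct\|u\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem, integration over $z$ replaces the weight $p_{\bar\theta}^{\pm1}$ by its convolution with the probability density $(2\pi)^{-d}|\widehat{\chi_0}|^2$. This density decays rapidly beyond $1/\ell$. Moreover,
\begin{equation}\label{eq:peetre}
\Big|\frac{p_{\bar\theta}(\xi+\omega)^{\pm1}}{p_{\bar\theta}(\xi)^{\pm1}}-1\Big|\le C\ell_2|\omega|(1+\ell_2|\omega|)^C.
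\end{equation}
This gives \eqref{eq:ims}, and \eqref{eq:glue} follows by duality.

The function $\chi_zu$ interpolates $\chi_zg$, so $\|u_z\|\le\|\chi_zu\|$. Write $u=K_{\bar\theta}*c$. By \eqref{eq:Q}, $\|u_z\|^2\ge2c(\chi_z^2g)-[\chi_zc]^2$. Integrate both inequalities over $z$ and use $c(g)=[c]^2=\|u\|^2$. This proves the first part of \eqref{eq:imsQ}. The second part then follows from \eqref{eq:pyth}.
\end{proof}

\section{Parameter Estimation for Mat\'erns}\label{sec:estimation}

\subsection{Self-Similar Functions}

\begin{definition}\label{def:ss}
A function $f\in L^2(\R^d)$ is \emph{regularly $s$-self-similar} on $\Omega$ if there are a finite measure $\cA$ with $\cA(\Omega)>0$ and constants $C,N,\epsilon>0$ such that:
\begin{enumerate}
\item[(i)] For all $\zeta\in C_c^\infty(\R^d)$ and $R\ge1$,
\[
\bigg|\int_{|\xi|\ge R}|\widehat{\zeta f}|^2d\xi-\int\zeta^2d\cA\int_{|\xi|\ge R}|\xi|^{-2s-d}d\xi\bigg|\le C\|\zeta\|_{C^N}^2R^{-2s-\epsilon}.
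\]
\item[(ii)] For $r\le1$, every ball of radius $r$ and the $r$-neighbourhood of $\partial\Omega$ have $\cA$-measure at most $Cr^\epsilon$.
\end{enumerate}
\end{definition}

Condition (i) is a quantitative, localised form of the Fourier tail condition of Karvonen (2023). We do not require that $s>d/2$ or that $f$ be supported in $\Omega$. Continuity is not needed either, since the random design almost surely avoids any given null set.

\begin{proposition}\label{prop:example}
Let $d\ge2$, $a\ge0$, and $g_0,g\in C_c^\infty(\R^d)$. Let $\varrho$ be smooth, with $\nabla\varrho\ne0$ on $\Sigma=\{\varrho=0\}$. Suppose that $g\not\equiv0$ on $\Sigma\cap\Omega$, and that the part of $\Sigma$ within distance $r$ of $\partial\Omega$ has area $O(r^\epsilon)$. Then $f=g_0+g\,|\varrho|^a1_{\{\varrho>0\}}$ is regularly $(a+1/2)$-self-similar. Its roughness measure is a multiple of $g^2|\nabla\varrho|^{2a}dS$, where $dS$ is surface measure on $\Sigma$.
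\end{proposition}

\begin{proof}
Let $\psi$ be smooth, radial and supported in $\{1/2\le|\xi|\le4\}$. Apply the multiplier $\psi(\xi/R)$ to $\zeta f$. Its kernel decays rapidly and annihilates polynomials. Farther than $R^{-1+\epsilon'}$ from $\Sigma$, the result is therefore smaller than any prescribed power of $R$, provided that $N$ is large.

At signed distance $r$ from $x\in\Sigma$, with $|r|\le R^{-1+\epsilon'}$, we freeze $\zeta g$ and linearise $\varrho$ at $x$. For small $\epsilon'$, the result is
\[
R^{-a}\big\{(\zeta g|\nabla\varrho|^a)(x)\,\Phi(Rr)+O(R^{-1/2})\big\}.
\]
Here $\Phi$ is the image of $r^a1_{\{r>0\}}$ under the one-dimensional multiplier $\psi$. By Plancherel's theorem, $\int\Phi^2$ is a fixed multiple of $\int\psi^2|\xi|^{-2s-d}d\xi$, where $s=a+1/2$.

Squaring and integrating gives (i) with the weight $\psi(\xi/R)^2$ in place of the sharp cutoff. The error involves finitely many derivatives of $\psi$. Now bound the indicator of a dyadic shell from above and below by such weights, with transition width a small negative power of $R$, and sum over shells. Condition (ii) holds because $d\ge2$.
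\end{proof}

From now on $f$ is regularly $s$-self-similar, with $s\in[\nu_-,\nu_+]$. We put $A=\cA(\Omega)$, $m_0=s+d/2$ and $\theta_0=(s,\kappa_-)$.

Let $F=\zeta f$, where $\zeta=1$ on $\Omega$, $\zeta=0$ at distance $\delta$ from $\Omega$, and $\|\zeta\|_{C^N}\le C\delta^{-N}$. Then $F=f$ on $\Omega$. If $\epsilon_1$ is small, Definition~\ref{def:ss} gives
\begin{equation}\label{eq:tail}
\int_{|\xi|\ge R}|\widehat F|^2d\xi=(A+O(n^{-\epsilon}))\int_{|\xi|\ge R}|\xi|^{-2m_0}d\xi\qquad\text{for }R\ge h^{-1/2}.
\end{equation}
Summing (i) over dyadic shells gives also
\begin{equation}\label{eq:lowpart}
\|\nabla^kS_hF\|_{L^2}\le Ch^{s-k},\qquad\|F^\lo\|_\theta^2\le Cnt^{-d}\quad\text{if }|\nu-s|\le1/\log n.
\end{equation}

\subsection{Local Statistics}

Define the local energy
\[
\cN_z(g)=\ell^{-d}\sum_{|\alpha|\le k}h^{2|\alpha|}\int_{B_z}|\partial^\alpha g|^2dx.
\]
It satisfies $\|\chi_zg\|_{\bar\theta}^2\le Ch^{-2m}\cN_z(g)$. We have
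\begin{equation}\label{eq:spread}
\int_{\R^d}\cN_z(F^\flat)\,dz\le t^Ch^{2s},\qquad\int_U\cN_z(F^\flat)\,dz\le t^Cn^{-\epsilon}h^{2s},
\end{equation}
where $U$ is any ball of radius $\delta$, or the set $\{\dist(z,\Omega^c)\le2\delta\}$. The first bound follows from \eqref{eq:tail}. For the second, multiply $F$ by a cutoff to a $C\delta$-neighbourhood of $U$ and use (i) and (ii). The rest of $F$ contributes a rapidly small amount, because the filter acts on scales at most $\ell_1\ll\delta$.

A \emph{local statistic} is a family of non-negative quadratic forms $q_z$, $z\in\R^d$, with three properties:
\begin{itemize}
\item $q_z\le t^C\cN_z$, and $q_z=0$ if $\dist(z,\Omega)>2\ell$.
\item $q_z$ depends on the design only through $X\cap B(z,3\ell)$.
\item For $\dist(z,\Omega^c)>2\delta$, all $q_z$ are given by one rule that commutes with rigid motions.
\end{itemize}
For a quadratic form $q$, let
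\[
\langle q\rangle=(2\pi)^{-d}\int b(\xi)^2|\xi|^{-2m_0}q(e_\xi)\,d\xi.
\]
This is the mean of $q$ under the stationary Gaussian field with spectral density $b^2|\xi|^{-2m_0}$. We write $K^\flat$ for the covariance of that field. The next proposition says that local statistics cannot tell $f$ from it.

\begin{proposition}\label{prop:transfer}
For a local statistic, with probability $1-O(n^{-\eta})$,
\[
\Big|\int q_z(F^\flat)\,dz-A\int\langle q_z\rangle\,dz\Big|\le n^{-\eta}h^{2s}.
\]
\end{proposition}

\begin{proof}
If $\dist(z,\Omega^c)>2\delta$, the law of $(X-z)\cap B(0,3\ell)$ is rotation invariant and does not depend on $z$. Hence $\E q_z(g)=\bar q(g(z+\cdot))$ for a single rotation invariant form $\bar q\le t^C\cN_0$. By \eqref{eq:spread}, the remaining $z$ are negligible. Plancherel's theorem therefore gives
\[
\E\int q_z(F^\flat)\,dz=(2\pi)^{-d}\int|\widehat F|^2b^2\,\bar q(e_\xi)\,d\xi+O(t^Cn^{-\epsilon}h^{2s}).
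\]
The function $b^2\bar q(e_\xi)$ is radial and supported in $1/\ell_1\le|\xi|\le2/\ell_0$. Its gradient is at most $t^Ch$, since differentiation in $\xi$ multiplies $e_\xi$ by $ix$, with $|x|\le2\ell$. Integrate by parts in $|\xi|$ and use \eqref{eq:tail}. The right-hand side becomes $A\langle\bar q\rangle+O(t^Cn^{-\epsilon}h^{2s})$. Also $\E\int\langle q_z\rangle dz=\langle\bar q\rangle+O(\delta t^Ch^{2s})$.

It remains to bound the variances. Put $H(x)=\int_{B(x,3\ell)}\cN_z(F^\flat)dz$. Moving one design point from $x$ to $x'$ changes $\int q_z(F^\flat)dz$ by at most $t^C(H(x)+H(x'))$. By \eqref{eq:spread}, $H\le t^Cn^{-\epsilon}h^{2s}$ and $\E H(x_1)\le t^Ch^{2s}/n$. The Efron--Stein inequality bounds the variance by
\[
t^Cn\,\E H(x_1)^2\le t^Cn^{-\epsilon}h^{4s}.
\]
The same argument applies to $\int\langle q_z\rangle dz$, because $\langle q_z\rangle\le t^Ch^{2s}$. Chebyshev's inequality completes the proof.
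\end{proof}

Let $X^\circ$ consist of the design points that are at least $h/t$ from all other design points and at least $\delta$ from $\partial\Omega$. With high probability, $|X\setminus X^\circ|\le n^{1-\eta}$. For $Y=X$ or $Y=X^\circ$, the forms $h^{2m}Q_{\bar\theta}(\chi_zg;Y\cap B_z)$ are a local statistic. For each fixed $\nu$, Proposition~\ref{prop:transfer} and \eqref{eq:imsQ} thus give
\begin{equation}\label{eq:Qtransfer}
Q_{\bar\theta}(F^\flat;Y)=(1+O(n^{-\eta}))\,A\tr\big(K_{\bar\theta}(Y)^{-1}K^\flat(Y)\big)+O(n^{-\eta}h^{2s-2m})
\end{equation}
with probability $1-O(n^{-\eta})$. Take a union bound over a grid of mesh $n^{-\eta/2}$ and apply Lemma~\ref{lem:bernstein}. With a smaller $\eta$, \eqref{eq:Qtransfer} then holds with high probability for all $\nu\in[\nu_-,\nu_+]$ at once.

\subsection{Bounds on the Data Fit}

Fix $\eta_0>0$, and let $\Theta_n=\{\theta\in\Theta:|\nu-s|\le n^{-\eta_0}\}$. In statements about $\Theta_n$, the exponent $\eta$ may depend on $\eta_0$. For $\theta\in\Theta_n$, the function
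\begin{equation}\label{eq:w}
w=F^\lo+I_{\bar\theta_0}F^\flat+I_\theta F^\sharp
\end{equation}
interpolates $f$ on $X$.

\begin{proposition}\label{prop:upper}
With high probability, for all $\theta\in\Theta_n$,
\[
Q_\theta(F^\sharp)\le n^{1-\eta},\qquad Q_\theta(f)\le\|w\|^2_\theta\le(1+n^{-\eta})An.
\]
\end{proposition}

\begin{proof}
Write $F^\sharp=\sum_{j\ge0}F_j$, where $F_j=S_{r_j/2}F-S_{r_j}F$ and $r_j=2^{-j}\ell_0$. Let $J_j$ be the set of design points that have a neighbour within distance $\sqrt{r_jh}$. Put
\[
M_j(x)=\max_{|\alpha|\le k}\ \sup_{|y-x|\le2r_j}r_j^{|\alpha|}|\partial^\alpha F_j(y)|.
\]
Multiply $F_j$ by a cutoff to the $2r_j$-neighbourhood of $J_j$. Interpolate what remains at the other points by bumps of radius $\sqrt{r_jh}/2$. This gives
\begin{equation}\label{eq:sharp}
Q_\theta(F_j)\le Cr_j^{-2\nu}\sum_{x\in J_j}M_j(x)^2+C(r_jh)^{-\nu}\sum_{x\in X}F_j(x)^2.
\end{equation}
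Since $F_j$ is band-limited, $\|M_j\|_{L^2}\le C\|F_j\|_{L^2}\le Cr_j^s$. Given $x_1$, the probability that $x_1\in J_j$ is at most $C(r_j/h)^{d/2}$. Hence
\[
\E Q_{s,\kappa_+}(F_j)\le Cn(r_j/h)^{\min\{s,d/2\}}.
\]
Summing square roots over $j$ and using Lemma~\ref{lem:bernstein} proves the first claim.

By \eqref{eq:short}, $K^\flat\le(1+Ct^{-2})K_{\bar\theta_0}$. So \eqref{eq:Qtransfer} gives $Q_{\bar\theta_0}(F^\flat)\le(1+n^{-\eta})An$. Write $I_{\bar\theta_0}F^\flat=K_{\bar\theta_0}*c$. By Lemma~\ref{lem:bernstein},
\[
\|I_{\bar\theta_0}F^\flat\|_\theta\le\|I_{\bar\theta_0}F^\flat\|_{\bar\theta}=[c]_{2s-\nu,1/\ell_2}\le(1+n^{-\eta})\,Q_{\bar\theta_0}(F^\flat)^{1/2}.
\]
The term $F^\lo$ is bounded in \eqref{eq:lowpart}.
\end{proof}

For $\theta=(\nu,\kappa)$, let $\rho_1(\theta)\ge\dots\ge\rho_n(\theta)$ be the eigenvalues of $K_\theta(X)^{-1}K_{s,\kappa}(X)$.

\begin{proposition}\label{prop:lower}
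With high probability, for all $\theta\in\Theta$,
\[
Q_\theta(f)\ge(1-n^{-\eta})A\sum_{j>n^{1-\eta}}\rho_j(\theta)-n^{-\eta}h^{2s-2m}.
\]
\end{proposition}

\begin{proof}
Let $u=I_\theta f$. Apply Lemma~\ref{lem:sampling} to $u$ and $S_hF$. Use \eqref{eq:lowpart} and $\E\|F-S_hF\|_{\ell^2(X)}^2\le Cnh^{2s}$. With high probability, for all $\theta$,
\begin{equation}\label{eq:L2}
\|F-u\|_{L^2(\Omega)}\le(h^m\|u\|_\theta+h^s)\log^Cn.
\end{equation}
On $X^\circ$ we have
\[
F^\flat=(u-u^\lo)-(F-u)^\lo-F^\sharp.
\]
We apply the seminorm $Q_{\bar\theta}(\,\cdot\,;X^\circ)^{1/2}$ to each of the three terms.
\begin{itemize}
\item By \eqref{eq:short}, the first gives at most $(1+Ct^{-2})\|u\|_\theta$.
\item In the second, replace $F-u$ by $1_\Omega(F-u)$. This changes the values on $X^\circ$ by a rapidly small multiple of $1+\|u\|_\theta$, which is harmless by \eqref{eq:bumps}. After the replacement the term gives at most $C\ell_1^{-m}\|F-u\|_{L^2(\Omega)}$.
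\item By \eqref{eq:bumps} and $\E\|F^\sharp\|_{\ell^2(X)}^2\le Cn\ell_0^{2s}$, the third gives $O_P(t^{\nu-sM})h^{s-m}$.
\end{itemize}
Together with \eqref{eq:L2}, these bounds yield
\[
Q_\theta(f)\ge(1-n^{-\eta})Q_{\bar\theta}(F^\flat;X^\circ)-n^{-\eta}h^{2s-2m}.
\]

It remains to bound the trace in \eqref{eq:Qtransfer} from below. Replacing $K_{\bar\theta}$ by $K_\theta$ decreases it, and so does restriction to a subspace. Let $W$ be the subspace from Lemma~\ref{lem:low}, with parameter $(s,\kappa)$, $R=2/\ell_1$ and $\beta=t^{-1/2}$, intersected with the measures on $X^\circ$. Its codimension is at most $n^{1-\eta}$.

For $c\in W$, the frequencies above $1/\ell_0$ contribute to $[c]^2_{s,\kappa}$ at most
\[
\ell_0^s[c]_{s/2,\kappa}^2\le(Ct^{1-M})^s[c]^2_{s,\kappa},
\]
by \eqref{eq:bernstein}. Hence $K^\flat\ge(1-n^{-\eta})K_{s,\kappa}$ on $W$. By eigenvalue interlacing, the trace of $K_{s,\kappa}$ relative to $K_\theta$ on $W$ is at least $\sum_{j>n^{1-\eta}}\rho_j(\theta)$.
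\end{proof}

\subsection{Main Result on Estimation}

Like the argument of Petit (2025) for random data, the proof ends with Jensen's inequality. We need a lower bound on its deficit, and obtain one from the spread of the eigenvalues.

\begin{theorem}\label{thm:consistency}
Let $f$ be regularly $s$-self-similar on $\Omega$, with $s\in[\nu_-,\nu_+]$. Let $x_1,\dots,x_n$ be independent and uniform on $\Omega$. There is $\eta>0$ such that, with probability tending to one,
\[
|\hat\nu-s|\le n^{-\eta}\qquad\text{and}\qquad|\hat\sigma^2-\cA(\Omega)|\le n^{-\eta}.
\]
\end{theorem}

\begin{proof}
Suppose that $X$ is good. Let $\nu\ne s$ and put $l_j=\log\rho_j/(2(\nu-s))$. By Lemma~\ref{lem:bernstein}, $|l_j|\le C\log n$. We exhibit two separated groups of the $l_j$. Let $\gamma'>0$ be small compared with the exponent $\eta$ in Proposition~\ref{prop:lower}.

Take a maximal $hn^{\gamma'}$-separated subset of $X$. It has at least $n^{1-d\gamma'}/C$ points. Apply \eqref{eq:bernstein} to measures on this subset. By the min--max principle, at least that many $l_j$ satisfy
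\begin{equation}\label{eq:group1}
l_j\le\log(1/h)-\gamma'\log n+C.
\end{equation}

Next apply Lemma~\ref{lem:low} at the order $\nu''=\max\{\nu,s\}$, with $R=h^{-1}n^{-\gamma'/2}$ and $\beta=\log^{-2}n$. The resulting subspace has codimension $o(n)$. For $c$ in it, Jensen's inequality shows that
\[
\frac{\log([c]^2_{s,\kappa}/[c]_\theta^2)}{2(\nu-s)}
\]
is at least the mean of $\frac12\log(\kappa^2+|\xi|^2)$ under the probability density proportional to $|\widehat c|^2p_{\nu'',\kappa}$. This mean exceeds $\log R-1$. So at least $n/2$ of the $l_j$ satisfy
\begin{equation}\label{eq:group2}
l_j\ge\log(1/h)-\tfrac12\gamma'\log n-1.
\end{equation}

Let $J=\{j>n^{1-\eta}\}$. At least half of each group lies in $J$. Using \eqref{eq:group2} if $\nu>s$ and \eqref{eq:group1} if $\nu<s$, we obtain
\[
\sum_{j\in J}\rho_j\ge n^{-C\gamma'}h^{2s-2m}.
\]
The additive error in Proposition~\ref{prop:lower} is thus a relative error of size $n^{-\eta+C\gamma'}$.

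Let $\lambda$ be the mean of $\log\rho_j$ over $J$. On one of the two groups, $|\log\rho_j-\lambda|\ge|\nu-s|$. Since $e^x-1-x\ge\min\{x^2,1\}/3$,
\[
\frac1{|J|}\sum_{j\in J}\rho_j\ge e^\lambda\big(1+C^{-1}n^{-d\gamma'}(\nu-s)^2\big).
\]
Moreover, $\lambda=n^{-1}\sum_{j=1}^n\log\rho_j+O(n^{-\eta}\log n)$, and
\[
\sum_{j=1}^n\log\rho_j=\log\det K_{s,\kappa}(X)-\log\det K_\theta(X).
\]
We now use Proposition~\ref{prop:lower} at $\theta$ and Proposition~\ref{prop:upper} at $(s,\kappa)$. With high probability, for all $\theta\in\Theta$,
\[
\mathcal L(\nu,\kappa)-\mathcal L(s,\kappa)\ge C^{-1}n^{-d\gamma'}(\nu-s)^2-n^{-\eta+C\gamma'}.
\]
The left-hand side is non-positive at $\hat\theta$. For small $\gamma'$ this gives $\hat\theta\in\Theta_n$, with some $\eta_0>0$.

On $\Theta_n$ all $\rho_j$ equal $1+O(n^{-\eta_0}\log n)$. The two propositions then give
\begin{equation}\label{eq:Qlimit}
Q_\theta(f)=(1+O(n^{-\eta}))An\qquad\text{uniformly on }\Theta_n.
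\end{equation}
This proves the claim about $\hat\sigma^2$.
\end{proof}

\subsection{Calibration}

\begin{theorem}\label{thm:calibration}
Under the assumptions of Theorem~\ref{thm:consistency}, there is $\eta>0$ such that, with probability tending to one,
\[
\int_\Omega(f-I_{\hat\theta}f)^2dx=(1+O(n^{-\eta}))\int_\Omega\hat\sigma^2\V_{\hat\theta}\,dx.
\]
\end{theorem}

\begin{proof}
We work uniformly over $\theta\in\Theta_n$. Let $u_z$ be the $\bar\theta_0$-interpolant of $\chi_zg$ on $X\cap B_z$, and put
\[
q_z(g)=\|\chi_zg-u_z\|^2_{L^2(\Omega\cap B(z,\ell))}.
\]
This is a local statistic, because $\|u_z\|_{L^2}\le\ell_2^{m_0}\|\chi_zg\|_{\bar\theta_0}$.

Multiply $\chi_zI_{\bar\theta_0}g-u_z$ by a cutoff that equals one on $B(z,\ell)$ and is supported in $B_z$. The product vanishes on $X$. Lemma~\ref{lem:sampling} and \eqref{eq:imsQ} therefore give
\[
\Big|\,\|g-I_{\bar\theta_0}g\|_{L^2(\Omega)}-\Big(\int q_z(g)\,dz\Big)^{1/2}\Big|\le Ch_*^{m_0}t^{-1/2}Q_{\bar\theta_0}(g)^{1/2}.
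\]
With $w$ as in \eqref{eq:w}, on $\Omega$ we have
\[
F-I_\theta F=(F^\flat-I_{\bar\theta_0}F^\flat)+(F^\sharp-I_\theta F^\sharp)+(w-I_\theta F).
\]
Apply Lemma~\ref{lem:sampling} to $I_\theta F^\sharp$ and to $w-I_\theta F$, and use \eqref{eq:pyth}. This yields
\begin{equation}\label{eq:chain}
\begin{split}
\Big|\,\|F-I_\theta F\|_{L^2(\Omega)}&-\Big(\int q_z(F^\flat)\,dz\Big)^{1/2}\Big|^2\\
&\le Ch_*^{2m_0}\big(\|w\|_\theta^2-Q_\theta(F)+Q_\theta(F^\sharp)+t^{-1}Q_{\bar\theta_0}(F^\flat)\big)\\
&\quad+C\|F^\sharp\|^2_{L^2(\Omega)}+Ch_*^d\|F^\sharp\|^2_{\ell^2(X)}.
\end{split}
\end{equation}
By Proposition~\ref{prop:upper} and \eqref{eq:Qlimit}, the right-hand side is at most $n^{-\eta}h^{2s}$ with high probability.

Inequality \eqref{eq:chain} is deterministic. We apply it again with $F$ replaced by a Gaussian field $Z$ with covariance $K_\theta$, multiplying $Z^\lo$ by a fixed cutoff $\zeta$ that equals one on $\Omega$. Let $\E_Z$ denote expectation given $X$. Then
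\begin{gather*}
\E_ZQ_\theta(Z)=n,\qquad\E_Z\|\zeta Z^\lo\|_\theta^2\le Cnt^{-d},\\
\E_ZQ_{\bar\theta_0}(Z^\flat)\le(1+n^{-\eta})n,\qquad\E_ZZ^\sharp(x)^2\le C\ell_0^{2\nu}.
\end{gather*}
For the dyadic pieces, \eqref{eq:sharp} gives $\E_ZQ_\theta(Z_j)\le C|J_j|+Cn(r_j/h)^\nu$. Hence $\E_ZQ_\theta(Z^\sharp)\le n^{1-\eta}$ with high probability. As in Proposition~\ref{prop:upper}, it follows that $\E_Z\|w\|_\theta^2\le(1+n^{-\eta})n$. So the right-hand side of \eqref{eq:chain} has $\E_Z$-expectation at most $n^{-\eta}h^{2s}$.

On the left-hand side,
\[
\E_Z\|Z-I_\theta Z\|^2_{L^2(\Omega)}=\int_\Omega\V_\theta\,dx,\qquad\E_Zq_z(Z^\flat)=(1+O(n^{-\eta}))\langle q_z\rangle.
\]
At least half of $\Omega$ lies at distance $h/C$ or more from $X$. There a bump function shows that $\V_\theta\ge h^{2s}/C$. Thus all the errors are relatively small, and Proposition~\ref{prop:transfer} gives
\[
\|f-I_\theta f\|^2_{L^2(\Omega)}=(1+O(n^{-\eta}))\,A\int_\Omega\V_\theta\,dx.
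\]
Theorem~\ref{thm:consistency} completes the proof.
\end{proof}

\section{Bayesian Quadrature}\label{sec:bq}

Let $Y$ be a finite subset of a domain $D$. Let $\mu_\theta$ be the measure of least norm $[\,\cdot\,]_\theta$ among those of the form
\[
1_D\,dx-\sum_{y\in Y}w_y\delta_y.
\]
The conditional mean of $\int_Df\,dx$ has error $\mu_\theta(f)$, and the conditional variance is $\sigma^2[\mu_\theta]_\theta^2$ (O'Hagan, 1991).

In this section we also assume that $f$ has compact support in $\Omega$, so that $F=f$, and that
\begin{equation}\label{eq:spherical}
\int_{S^{d-1}}|\widehat f(R\omega)|^2d\omega\le C(1+R)^{-2s-d}\qquad\text{for all }R\ge0.
\end{equation}
This is a spherically averaged form of the upper self-similarity condition of Karvonen (2023). It holds with $s=1/2$ for the indicator of a smooth body (Brandolini et al., 2003). By Proposition~\ref{prop:example}, such an indicator satisfies all our assumptions if $d\ge2$ and the body is compactly contained in $\Omega$.

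Below, $D$ is $\Omega$ or a ball of fixed radius. We write $\mu=\mu_{\theta_0}$, and norms without a subscript have parameter $\theta_0$.

\subsection{Approximation of the Error Functional}

Let $\mu_z$ be the measure of least norm $[\,\cdot\,]_{\bar\theta_0}$ among those that differ from $\chi_z1_D\,dx$ by a measure on $Y\cap B_z$. Put
\[
\tilde\mu=\int\chi_z\mu_z\,dz.
\]
For every design, $[\mu_z]_{\bar\theta_0}\le\ell_2^{m_0}$. Hence
\begin{equation}\label{eq:tame}
|\mu_z(\chi_zg)|^2\le t^C\cN_z(g).
\end{equation}

\begin{lemma}\label{lem:bqlocal}
If $Y$ is good, then:
\begin{enumerate}
\item[(i)] $h^{m_0}/C\le[\mu]\le Ch_*^{m_0}$.
\item[(ii)] The frequencies $|\xi|\le2/\ell_1$ contribute at most $n^{-\eta}[\mu]^2$ to $[\mu]^2$.
\item[(iii)] $\int[\mu_z]_{\bar\theta_0}^2dz=(1+O(n^{-\eta}))[\mu]^2$ and $[\mu-\tilde\mu]_{\bar\theta_0}\le n^{-\eta}[\mu]$.
\end{enumerate}
If $Y$ is a Poisson process of intensity $n$ on $D$, then:
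\begin{enumerate}
\item[(iv)] $\E\int_{|\xi|\ge1/\ell_0}|\widehat{\tilde\mu}|^2p_{\theta_0}\,d\xi\le n^{-\eta}h^{2m_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tau=K_{\theta_0}*\mu$ vanishes on $Y$, and $[\mu]^2=\|\tau\|^2=\int_D\tau$. Lemma~\ref{lem:sampling} gives $\|\tau\|_{L^2(D)}\le Ch_*^{m_0}\|\tau\|$, which implies the upper bound in (i). For the lower bound, test $\mu$ against a sum of $n/C$ disjoint bumps of radius $h/C$ in $D\setminus Y$.

Let $\tau'=\zeta\tau$, where the cutoff $\zeta$ vanishes within distance $\delta/2$ of $D^c$ and equals one beyond distance $\delta$. By the Cauchy--Schwarz inequality and (i),
\[
\int_D\tau'\,dx\ge(1-n^{-\eta})\|\tau\|^2.
\]
Since $\epsilon_1$ is small, \eqref{eq:peetre} shows that multiplication by $\zeta$ has norm at most $1+n^{-\eta}$ for $\|\cdot\|_{\bar\theta_0}$. By \eqref{eq:short}, therefore, $\|\zeta(\tau-\tau^\lo)\|_{\bar\theta_0}\le(1+n^{-\eta})\|\tau\|$. Up to a rapidly small error, $\zeta\tau^\lo$ equals $\zeta(1_D\tau)^\lo$, whose norm is at most $C(h_*/\ell_1)^{m_0}\|\tau\|$. Hence
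\[
\|\tau'\|\le\|\tau'\|_{\bar\theta_0}\le(1+n^{-\eta})\|\tau\|,\qquad\|\tau-\tau'\|^2=\|\tau\|^2-2\int_D\tau'+\|\tau'\|^2\le n^{-\eta}\|\tau\|^2.
\]
Because $\|\tau'\|_{L^2}\le Ch_*^{m_0}\|\tau\|$, this proves (ii).

The measure $\chi_z\mu$ competes with $\mu_z$, and $\chi_z\tau'$ vanishes on $Y$. Thus
\[
[\chi_z\mu]_{\bar\theta_0}^2\ge[\mu_z]^2_{\bar\theta_0}\ge2\int_D\chi_z^2\tau'\,dx-\|\chi_z\tau'\|_{\bar\theta_0}^2.
\]
Integrating over $z$ and using \eqref{eq:ims} gives the first part of (iii). By orthogonality it also gives $\int[\chi_z\mu-\mu_z]^2_{\bar\theta_0}dz\le n^{-\eta}[\mu]^2$. The second part now follows from \eqref{eq:glue}.

For (iv), let $a=\min\{s,d/2\}/2$. Let $r_z$ be the smaller of $h$ and the least distance between points of $Y\cap B_z$. The atomic part of $\mu_z$ has $\bar\theta_0$-norm at most $\ell_2^{m_0}$. So \eqref{eq:bernstein} gives $[\mu_z]_{s-a,1/\ell_2}\le Cr_z^{-a}\ell_2^{m_0}$. Moreover, $\E r_z^{-2a}\le Ct^{3d}h^{-2a}$. By \eqref{eq:glue}, the expectation in (iv) is at most
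\[
C\ell_0^{2a}\,\E[\tilde\mu]^2_{s-a,1/\ell_2}\le Ct^{6m_0+3d-2aM}h^{2m_0}.
\]
This suffices when $M$ is large.
\end{proof}

Let $\mathcal U$ be the set of complex $(\nu,\kappa)$ with $|\nu-s|<2n^{-\eta_0}$ and $\dist(\kappa,[\kappa_-,\kappa_+])<\epsilon_0$, where $\epsilon_0$ is a small constant.

\begin{lemma}\label{lem:holo}
If $Y$ is good, then $\theta\mapsto\mu_\theta$ extends holomorphically to $\mathcal U$, and $[\mu_\theta-\mu]\le n^{-\eta}[\mu]$ there. For $\theta\in\Theta_n$, we have $[\mu_\theta]_\theta=(1+O(n^{-\eta}))[\mu]$.
\end{lemma}

\begin{proof}
Consider the complex span of $1_D\,dx$ and the $\delta_y$. Testing against bumps shows that the total variation of an element is at most $n^C$ times its norm. For a large constant $C'$, frequencies above $n^{C'}$ therefore contribute a relative $O(1/n)$ to the forms
\[
\mathcal B_\theta(\lambda,\lambda')=(2\pi)^{-d}\int p_\theta\,\widehat\lambda\,\overline{\widehat{\lambda'}}\,d\xi.
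\]
Below $n^{C'}$, the ratio $p_\theta/p_{\theta_0}$ stays in a fixed compact subset of the open right half-plane. It equals $1+O(n^{-\eta})$ for $2/\ell_1\le|\xi|\le n^{C'}$.

So $\mathcal B_\theta$ is uniformly bounded and coercive on this span. The equations $\mathcal B_\theta(\mu_\theta,\delta_y)=0$, $y\in Y$, define the holomorphic extension. With $\Delta=\mu_\theta-\mu$, Lemma~\ref{lem:bqlocal}(ii) gives
\[
[\Delta]^2\le C|\mathcal B_\theta(\Delta,\Delta)|=C|(\mathcal B_{\theta_0}-\mathcal B_\theta)(\mu,\Delta)|\le n^{-\eta}[\mu][\Delta].
\]
The same estimate gives $\mathcal B_\theta(\mu,\mu)=(1+O(n^{-\eta}))[\mu]^2$, and the last claim follows.
\end{proof}

Fix an open set $\Omega'$ that contains the support of $f$ and is compactly contained in $\Omega$. The next lemma lets us change the domain and the design outside $\Omega'$. Iterated energy estimates of this type were used for Lagrange functions by Hangelbroek et al.\ (2010).

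\begin{lemma}\label{lem:boundary}
With high probability, $X$ has the following property. Let $Y$ be good in a ball $D\supset\Omega$ of fixed radius, with $Y\cap\Omega'=X\cap\Omega'$. Then the error functionals for $(\Omega,X)$ and $(D,Y)$ satisfy
\[
\sup_{\theta\in\Theta_n}|\mu_\theta^{\Omega,X}(f)-\mu^{D,Y}_\theta(f)|\le n^{-\eta}h^{m_0}.
\]
\end{lemma}

\begin{proof}
Let $L=(\kappa^2-\Delta)^m$, and define $v$ by $Lv=\mu_\theta^{\Omega,X}-\mu_\theta^{D,Y}$. Inside $\Omega'$, the measure $Lv$ is carried by $X$, and $v$ vanishes on $X$. By Lemmas~\ref{lem:bqlocal} and~\ref{lem:holo},
\[
\|v\|_\theta\le Ch_*^{m_0},\qquad\|v\|_{L^2}\le n^{-\eta}h^{m_0}.
\]

Choose fixed cutoffs $\zeta_0,\zeta_1,\dots\in C_c^\infty(\Omega')$. Let $\zeta_0=1$ on the support of $f$, and $\zeta_{j+1}=1$ near the support of $\zeta_j$. The function $\tilde f=\zeta_0I_\theta f$ equals $f$ on $X\cup Y$. By \eqref{eq:Qlimit} and \eqref{eq:L2}, $\|\tilde f\|_\theta\le C\sqrt n$ and $\|\tilde f\|_{L^2}\le C$.

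The operator $L$ is smoothing between separated sets, and its commutator with a cutoff has order $2m-1$. Since $\langle Lv,\zeta_j^2v\rangle=0$,
\[
\|\zeta_jv\|_\theta^2=\langle(L\zeta_j-\zeta_jL)v,\zeta_jv\rangle\le C\|\zeta_{j+1}v\|_\theta\|\zeta_jv\|_{H^{m-1/2}}+C\|v\|_{L^2}\|\zeta_jv\|_{L^2}.
\]
Lemma~\ref{lem:sampling} gives $\|\zeta_jv\|_{L^2}\le Ch_*^m\|\zeta_jv\|_\theta$. By interpolation, $\|\zeta_jv\|_{H^{m-1/2}}\le Ch_*^{1/2}\|\zeta_jv\|_\theta$. Hence
\[
\|\zeta_jv\|_\theta\le Ch_*^{1/2}\|\zeta_{j+1}v\|_\theta+Ch_*^m\|v\|_\theta.
\]
After $2k$ iterations, $\|\zeta_1v\|_\theta\le Ch_*^{2m_0}$. The difference in the lemma equals $\langle Lv,\tilde f\rangle$. It is bounded by
\[
\|\zeta_1v\|_\theta\|\tilde f\|_\theta+C\|v\|_{L^2}\|\tilde f\|_{L^2}\le Ch_*^{2m_0}\sqrt n+Cn^{-\eta}h^{m_0}.
\]
Finally, $h_*^{m_0}\sqrt n\le h^s\log^Cn$.
\end{proof}

\subsection{Main Result on Coverage}

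\begin{theorem}\label{thm:bq}
In addition to the assumptions of Theorem~\ref{thm:consistency}, suppose that $f$ has compact support in $\Omega$ and satisfies \eqref{eq:spherical}. Then
\[
\frac{\int_\Omega f\,dx-\int_\Omega I_{\hat\theta}f\,dx}{\hat\sigma\,[\mu_{\hat\theta}]_{\hat\theta}}\to\mathrm N(0,1)\quad\text{in distribution}.
\]
In particular, for every $\alpha\in(0,1)$ the $(1-\alpha)$-credible interval for $\int_\Omega f\,dx$ has frequentist coverage tending to $1-\alpha$.
\end{theorem}

\begin{proof}
Let $\Pi$ be a Poisson process of intensity $n$ on $\R^d$. Let $\tilde\mu^\infty$ be the measure $\tilde\mu$ built with $D=\R^d$ and $Y=\Pi$. Put $T=\tilde\mu^\infty(f^\flat)$, and let $v_n$ be the common value of $\E[\mu_z]^2_{\bar\theta_0}$ in this construction.

\emph{Step 1: Reduction to $T$.}
Let $\mathbb B$ be a ball centred at the origin that contains the $2$-neighbourhood of $\Omega$. Let $y$ be uniform on the unit ball and independent of everything else. Suppose that a random measure $\Delta$ is built from $(\mathbb B,\Pi\cap\mathbb B)$ by a rule that commutes with rotations. Let $\Delta^y$ be the corresponding measure for $\mathbb B+y$.

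Let $g$ be the image of $f$ under a bounded radial multiplier $\beta$. The function $\E|\widehat\Delta|^2$ is radial. Translation invariance of $\Pi$, Plancherel's theorem and \eqref{eq:spherical} therefore give
\begin{equation}\label{eq:domination}
\E|\Delta^y(g)|^2\le C\int_{\R^d}\E|\Delta(g(\cdot+y'))|^2dy'\le C\,\E\int\beta^2|\widehat\Delta|^2p_{\theta_0}\,d\xi.
\end{equation}
We multiply $\Delta$ by the indicator that the design is good, and apply \eqref{eq:domination} to the four pairs
\[
(\Delta,g)=(\mu_\theta-\mu,\ f),\qquad(\mu,\ f^\lo),\qquad(\mu-\tilde\mu,\ f-f^\lo),\qquad(\tilde\mu,\ f^\sharp).
\]
By Lemmas~\ref{lem:bqlocal} and~\ref{lem:holo}, the result is at most $n^{-\eta}h^{2m_0}$ in each case. For the first pair this holds for every $\theta\in\mathcal U$. By the mean value inequality for holomorphic functions, the supremum of $|(\mu^y_\theta-\mu^y)(f)|^2$ over $\Theta_n$ is at most a constant times its average over $\mathcal U$.

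The function $f^\flat$ and its derivatives are rapidly small away from the support of $f$. So $\tilde\mu^y(f^\flat)-T$ is rapidly small, by \eqref{eq:tame}. We conclude that
\begin{equation}\label{eq:reduction}
\sup_{\theta\in\Theta_n}|\mu^y_\theta(f)-T|=o_P(h^{m_0}).
\end{equation}

\emph{Step 2: The variance of $T$.}
The random measure $\tilde\mu^\infty$ is stationary and isotropic, and its range of dependence is at most $6\ell$. Since $\int f^\flat=0$, we have $\E T=0$. The spectral density $\mathcal S$ of $\tilde\mu^\infty$ is radial. By \eqref{eq:tame}, $|\mathcal S|\le t^Ch^d$ and $|\nabla\mathcal S|\le t^Ch^{d+1}$ on the support of $b$. Integrating by parts as in Proposition~\ref{prop:transfer},
\[
\operatorname{Var}T=(2\pi)^{-d}\int|\widehat f|^2b^2\mathcal S\,d\xi=Av_n'+O(n^{-\eta}h^{2m_0}),
\]
where $v_n'=(2\pi)^{-d}\int b^2|\xi|^{-2m_0}\mathcal S\,d\xi$.

To identify $v'_n$, take $D=\Omega$ and $Y=\Pi\cap\Omega$. Let $G$ be the image of $\tilde\mu$ under the multiplier $b|\xi|^{-m_0}$. By \eqref{eq:tame}, $|G|\le t^Ch^{m_0}$, and $G$ is rapidly small beyond distance $\delta$ from $\Omega$. At depth more than $\delta$ inside $\Omega$, it agrees up to a rapidly small error with a centred stationary field of variance $v_n'$. Hence $\E\|G\|_{L^2}^2=v'_n+o(h^{2m_0})$.

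On the other hand, Lemma~\ref{lem:bqlocal} shows that
\[
\E\|G\|_{L^2}^2=\E\int[\mu_z]_{\bar\theta_0}^2dz+o(h^{2m_0})=v_n+o(h^{2m_0}).
\]
The event that $Y$ is not good contributes only $O(t^Ch^{2m_0}/n)$ here. The same lemma gives $v_n\ge h^{2m_0}/C$. Thus $\operatorname{Var}T\sim Av_n$.

\emph{Step 3: Asymptotic normality.}
Split the integral $T=\int\mu_z(\chi_zf^\flat)dz$ into contributions $T_j$ from cubes of side $\ell$. By \eqref{eq:tame} and \eqref{eq:spread}, $|T_j|\le a_j$ for deterministic numbers $a_j$ with
\[
\sum_ja_j^2\le t^Ch^{2m_0},\qquad\max_ja_j\le t^Cn^{-\epsilon}h^{m_0}.
\]
The normalised count $U=(\#(\Pi\cap\Omega')-n|\Omega'|)/\sqrt n$ splits over the same cubes. Its covariance with $T$ is $o(h^{m_0})$. Indeed, the covariance of $\tilde\mu^\infty$ with the count is a constant multiple of Lebesgue measure near the support of $f$, and $\int f^\flat=0$.

We use Theorem~3.6 of Ross (2011). Consider a sum of centred variables $\xi_j$ that has variance one and a dependency graph of bounded degree. Its Wasserstein distance from $\mathrm N(0,1)$ is at most
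\[
C\sum_j\E|\xi_j|^3+C\Big(\sum_j\E\xi_j^4\Big)^{1/2}.
\]
This tends to zero for every normalised linear combination of $T/\sqrt{Av_n}$ and $U$. So these two variables are jointly asymptotically normal and independent.

\emph{Step 4: Return to the design $X$.}
Take $\Pi$ independent of $X$, and let $\Pi'=(X\cap\Omega')\cup(\Pi\setminus\Omega')$. The law of $\Pi'$ has a density with respect to that of $\Pi$. This density is the ratio of the binomial and Poisson probabilities of the count in $\Omega'$. Since $|\Omega'|<1$, it is uniformly bounded. By the local limit theorem, it converges locally uniformly to a continuous function of $U$.

Hence \eqref{eq:reduction} and the limit $T/\sqrt{Av_n}\to\mathrm N(0,1)$ remain true with $\Pi'$ in place of $\Pi$. Also, $\Pi'\cap(\mathbb B+y)$ is good with high probability. Lemma~\ref{lem:boundary} and Theorem~\ref{thm:consistency} now give
\[
\mu_{\hat\theta}^{\Omega,X}(f)/\sqrt{Av_n}\to\mathrm N(0,1).
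\]

It remains to identify the denominator. For the design $X$, Lemmas~\ref{lem:bqlocal} and~\ref{lem:holo} give
\[
[\mu_{\hat\theta}]_{\hat\theta}^2=(1+o_P(1))\int[\mu_z]^2_{\bar\theta_0}dz.
\]
The integrand is local and bounded by $t^Ch^{2m_0}$. In a window inside $\Omega$, the laws of $X$ and $\Pi$ differ by at most $t^C/n$ in total variation. By the Efron--Stein inequality, the integral is therefore $v_n+o_P(h^{2m_0})$. Since $\hat\sigma^2\to A$, the theorem follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Assumptions}

Some restriction like Definition~\ref{def:ss}(ii) is necessary. Let $d=1$, and let $f$ be smooth except for one unit jump. Then (i) holds with $s=1/2$ and $\cA$ a point mass. Fix $\nu$ at the correct value $1/2$. The data fit is $1/g_n+O(1)$, where $g_n$ is the length of the gap that contains the jump. So $\hat\sigma^2$ converges in law to the reciprocal of a gamma variable with shape two, and not to a constant.

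The exact power law in (i) is also a real restriction. It excludes functions whose amplitude oscillates with the logarithm of the scale. We used uniformity of the sampling density in Proposition~\ref{prop:transfer}, and make no claim about other densities. Compact support and \eqref{eq:spherical} were needed only for Theorem~\ref{thm:bq}. We have not tried to optimise the exponent $\eta$.

\subsection{Uncertainty Quantification}

Theorem~\ref{thm:calibration} concerns an average over $\Omega$. It does not give pointwise coverage, since a stationary model cannot know where the roughness of $f$ lies. For a function with a jump, the model is overconfident next to the jump. The theorem says that the total conditional variance is nevertheless exactly right.

An integral averages over the domain, which is why Theorem~\ref{thm:bq} can give an exact coverage probability. For the functions considered here, a random design thus gives the Bayesian credible interval an exact frequentist meaning, with no inflation factor and no knowledge of the smoothness.

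\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arcang\'eli, R., L\'opez de Silanes, M.~C., and Torrens, J.~J. (2007). An extension of a bound for functions in Sobolev spaces, with applications to $(m,s)$-spline interpolation and smoothing. \emph{Numerische Mathematik}, 107:181--211.

Brandolini, L., Hofmann, S., and Iosevich, A. (2003). Sharp rate of average decay of the Fourier transform of a bounded set. \emph{Geometric and Functional Analysis}, 13:671--680.

Cycon, H.~L., Froese, R.~G., Kirsch, W., and Simon, B. (1987). \emph{Schr\"odinger Operators}. Springer.

Hangelbroek, T., Narcowich, F.~J., and Ward, J.~D. (2010). Kernel approximation on manifolds I: Bounding the Lebesgue constant. \emph{SIAM Journal on Mathematical Analysis}, 42:1732--1760.

Karvonen, T. (2023). Asymptotic bounds for smoothness parameter estimates in Gaussian process interpolation. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 11:1225--1257.

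Karvonen, T. and Bachoc, F. (2025). Scale estimation and rate-unbiasedness for Gaussian processes under smoothness misspecification. arXiv:2110.02810v3.

Karvonen, T., Wynne, G., Tronarp, F., Oates, C.~J., and S\"arkk\"a, S. (2020). Maximum likelihood estimation and uncertainty quantification for Gaussian process approximation of deterministic functions. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 8:926--958.

Korte-Stapff, M., Karvonen, T., and Moulines, \'E. (2025). Smoothness estimation for Whittle--Mat\'ern processes on closed Riemannian manifolds. arXiv:2401.00510.

Matheron, G. (1971). \emph{The Theory of Regionalized Variables and Its Applications}. \'Ecole des Mines de Paris.

Naslidnyk, M., Kanagawa, M., Karvonen, T., and Mahsereci, M. (2025). Comparing scale parameter estimators for Gaussian process interpolation with the Brownian motion prior: Leave-one-out cross validation and maximum likelihood. \emph{SIAM/ASA Journal on Uncertainty Quantification}, 13.

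O'Hagan, A. (1991). Bayes--Hermite quadrature. \emph{Journal of Statistical Planning and Inference}, 29:245--260.

Petit, S.~J. (2025). An asymptotic study of the joint maximum likelihood estimation of the regularity and the amplitude parameters of a periodized Mat\'ern model. \emph{Electronic Journal of Statistics}, 19.

Ross, N. (2011). Fundamentals of Stein's method. \emph{Probability Surveys}, 8:210--293.

Simas, A.~B. and Wallin, J. (2026). Local asymptotic normality for spectral-tail likelihoods under fixed-domain sampling. arXiv:2610.09105.

Wang, W. (2021). On the inference of applying Gaussian process modeling to a deterministic function. \emph{Electronic Journal of Statistics}, 15:5014--5066.

\endgroup
\end{document}
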